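\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ext}{ext}

\title[Transport to polyhedral domains]{A short proof of regularity for optimal transport to non-convex polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chen, Li, Li, Liu and Wu proved that the singular set of optimal transport onto a polyhedral domain in $\R^n$, and the free boundary in the corresponding partial transport problem, are smooth hypersurfaces away from closed sets of dimension at most $n-2$. We give a short proof of both results. The main estimate comes from differentiating the mean radius of a sub-level set, and needs no smooth approximation, blow-up or iteration.
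\end{abstract}
\maketitle

\section{Introduction}

This paper concerns complete and partial optimal transport between uniform densities, for a target that is polyhedral but need not be convex. Let $n\ge2$ and let $\Omega,\Omega^*\subset\R^n$ be bounded open sets. Given $0<m\le\min\{|\Omega|,|\Omega^*|\}$, one minimizes $\int\frac12|x-y|^2\,d\gamma$ among nonnegative measures $\gamma$ of mass $m$ whose marginals are dominated by $\chi_\Omega\,dx$ and $\chi_{\Omega^*}\,dy$. If $m=|\Omega|=|\Omega^*|$, the minimizer is induced by the gradient of a convex function $u$ \cite{Br}, and
\begin{equation}\label{transport}
(Du)_\#\chi_\Omega=\chi_{\Omega^*}.
\end{equation}
Let $A$ be the set of points of $\Omega$ at which $u$ is not differentiable, and put $\Sigma=\overline A\cap\Omega$.

For convex targets, regularity goes back to Caffarelli~\cite{C92,C96}; see Chen--Liu--Wang~\cite{CLW1} for boundary estimates in $C^{1,1}$ domains. Global $C^{1,1-\eps}$ estimates in arbitrary convex domains were proved by Savin--Yu~\cite{SY} in the plane and by Collins--Tong~\cite{CT} in all dimensions. Chen--Li--Wang~\cite{CLiW} extended them to continuous densities.

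For non-convex targets, Figalli--Kim~\cite{FK} proved regularity outside a closed null set. The interface created by separated target components was studied by Kitagawa--McCann~\cite{KM} and Chen--Liu~\cite{CL}. Chen--Li--Liu~\cite{CLL} treated polygonal targets in the plane and conjectured the two theorems below, which were proved by Chen--Li--Li--Liu--Wu~\cite{P}. Subsequent work includes a dimension bound for smooth targets \cite{P2} and a length bound for polygonal ones \cite{MR}.

By a polyhedral domain we mean the interior of a union of finitely many closed $n$-dimensional polytopes. Its boundary splits into finitely many relatively open faces, in such a way that the domain is a half-space near each point of an $(n-1)$-dimensional face. These faces are the facets, and the remaining ones form the skeleton.

\begin{theorem}[\cite{P}]\label{complete}
Let $\Omega$ be a bounded open set, $\Omega^*$ a bounded polyhedral domain of the same volume, and $u$ a convex function satisfying \eqref{transport}. Then $\Sigma$ has a relatively closed subset $E$ with $\dim_{\HH}E\le n-2$ such that $\Sigma$ is a smooth hypersurface near each point of $\Sigma\setminus E$.
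\end{theorem}

The partial problem was studied by Caffarelli--McCann~\cite{CM} and Figalli~\cite{Fi}, and higher regularity of its free boundary in convex domains by Chen--Liu--Wang~\cite{CLW3}. Let $U\subset\Omega$ be the active part of the source and $\mathcal F=\partial U\cap\Omega$ the free boundary.

\begin{theorem}[\cite{P}]\label{partial}
Let a bounded open set $\Omega$ and a bounded polyhedral domain $\Omega^*$ be separated by a hyperplane, and let $0<m<\min\{|\Omega|,|\Omega^*|\}$. Then $\mathcal F$ has a relatively closed subset $E_{\mathcal F}$ with $\dim_{\HH}E_{\mathcal F}\le n-2$ such that $\mathcal F$ is a smooth hypersurface near each point of $\mathcal F\setminus E_{\mathcal F}$.
\end{theorem}

Our purpose is to give a simpler proof of these theorems. We keep the plan of \cite{P}, which has three analytic steps, and shorten each of them. The first two use one observation (Lemma~\ref{concentration}): the mean of $Du$ over a section is the slope of that section, so $Du$ concentrates near this slope when it is an extreme subgradient.

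The first step is strict convexity. We borrow from \cite[Section~3]{P} the idea of tilting the dual potential $v$ and translating a thin set inside one cone of the target. We then map the translates back into the original section and compare volumes. This removes the centred sections, the barycentre drift and the Alexandrov estimates used there.

The second and main step is a $C^{1,1-\eps}$ estimate for $v$ at extreme subgradients. In \cite[Section~4]{P} it is derived from a localized monotonicity formula with an energy term, by smooth approximation, blow-up and an iteration over good and bad scales. We work instead with the radial function $R$ of the set $\{x\cdot Du<h\}$ and its logarithmic derivative $\alpha=h\partial_hR/R$. Up to a small error, the mean of $\alpha^2$ is at most $1/4$, while the mean of $\alpha$, averaged over scales, is at least $1/2$. So $\alpha$ is close to $1/2$ in mean square, and one integration shows that the set has diameter $O(h^{1/2-\eps})$. The sets $\{x\cdot Du<h\}$ come from Collins--Tong~\cite{CT}, and our bound on $\alpha^2$ is a scalar form of their monotonicity formula. That the errors need only be small on average over scales was observed in \cite{CLiW}.

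The third step is smoothness at two facets. In \cite{P} this is obtained by adapting arguments from \cite{CM,CL,CLL,CLW3}. Since our estimate is uniform along a facet, one comparison with a reflected solution suffices, and we prove it in full. The reflection idea is taken from \cite{CLW1,CLW3}.

Besides Brenier's theorem and standard convex analysis, we quote the stratification theorem of \cite{AAC}, the classical interior theory of $\det D^2\phi=1$, and the Campanato and Schauder estimates. For Theorem~\ref{partial} we also quote the description of the optimal plan in \cite{CM}. Each is stated where it is used. The changes needed for smooth densities, a case mentioned in \cite[Remark~1.3]{P}, are listed in Remark~\ref{densities}.

Section~\ref{preliminaries} contains notation and two lemmas on sections. Strict convexity is proved in Section~\ref{convexity} and the growth estimate in Section~\ref{radial}. Theorems~\ref{complete} and~\ref{partial} are deduced in Sections~\ref{singularities} and~\ref{freeboundaries}. Appendix~\ref{flat} gives the estimate at a facet.

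\section{Preliminaries}\label{preliminaries}

\subsection{Notation}
We write $\ext G$ for the set of extreme points of a convex set $G$, and $\mu_w$ for the Monge--Amp\`ere measure of a convex function $w$. Constants $c,C>0$ may vary from line to line, and $C_n$ depends only on $n$.

To treat both theorems together, let $X,Y$ be bounded Borel sets, let $\Omega\subset X$ be open, and let $u$ be convex with
\[
(Du)_\#\chi_X=\chi_Y.
\]
For Theorem~\ref{complete}, $X=\Omega$ and $Y=\Omega^*$. Without changing $u$ in $\Omega$, we take it lower semicontinuous and equal to $+\infty$ outside a large ball. Its Legendre transform $v$ is then finite and Lipschitz on $\R^n$. The maps $Du$ and $Dv$ are mutually inverse and measure preserving between subsets of full measure in $X$ and $Y$.

Define the duality gap and the sections of $u$ by
\[
\DD(x,y)=u(x)+v(y)-x\cdot y\ge0,\qquad S_h(p)=\{x:\DD(x,p)<h\}.
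\]
The conditions $\DD(x,y)=0$, $y\in\partial u(x)$ and $x\in\partial v(y)$ are equivalent, and
\begin{equation}\label{gap}
(x-z)\cdot(y-p)=\DD(x,p)+\DD(z,y)\qquad\text{if }\DD(x,y)=\DD(z,p)=0.
\end{equation}
For $p\in\partial u(z)$, \emph{normalizing at $(z,p)$} means replacing $u(x)$ by $\DD(z+x,p)$ and $v(y)$ by $\DD(z,p+y)$, and translating the sets accordingly. After this, $u,v\ge0$ vanish at the origin, the sections are $S_h=\{u<h\}$, and convexity gives
\begin{equation}\label{basic}
u(x)+v(y)=x\cdot y\le u(2x)\qquad\text{for }y\in\partial u(x).
\end{equation}

We say that $Y$ is \emph{polyhedral at $p_0$} if, for some $r>0$, the set $Y\cap B_r(p_0)$ agrees up to a null set with
\begin{equation}\label{cones}
W=B_r(p_0)\cap\bigcup_{j}(p_0+\mathcal C_j),
\end{equation}
where the $\mathcal C_j$ are finitely many closed convex cones with vertex $0$ and nonempty interior. A polyhedral domain has this property at every point of its closure. We call $p_0$ \emph{flat} if $W$ is a half-ball.

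\subsection{Basic estimates}
The first lemma is the usual volume bound for sections.

\begin{lemma}\label{volume}
If $G$ is convex, $|G\setminus X|=0$ and $\DD(\cdot,p)\le h$ on $G$ for some $p$, then $|G|\le C_nh^{n/2}$. The same holds if $|G\setminus Y|=0$ and $\DD(z,\cdot)\le h$ on $G$ for some $z$.
\end{lemma}

\begin{proof}
Assume $|G|>0$. By John's lemma, $G$ contains $\xi+\mathcal E$, where $\mathcal E$ is an ellipsoid centred at $0$ and $|G|\le C_n|\mathcal E|$. On $\xi+\frac12\mathcal E$, convexity places $Du-p$ in $2h\mathcal E^\circ$, where $\mathcal E^\circ$ is the polar ellipsoid. Since $Du$ preserves measure, $2^{-n}|\mathcal E|\le(2h)^n|B_1|^2/|\mathcal E|$. The second case is symmetric.
\end{proof}

\begin{lemma}\label{concentration}
Let $B_{2r_0}(x_0)\subset\Omega$ and $p_0\in\ext\partial u(x_0)$. For $p\in\partial u(z)$ and $h>0$, put $Z=S_h(p)\cap B_{r_0}(z)$. Then, for each $r>0$,
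\[
\frac{|\{x\in Z:|Du(x)-p_0|\ge r\}|}{|Z|}\longrightarrow0
\qquad\text{as }(z,p,h)\to(x_0,p_0,0).
\]
\end{lemma}

\begin{proof}
Normalize at $(z,p)$ and let $\varphi=(h-u)_+$. The divergence theorem in $B_{r_0}$ gives
\[
\Bigl|\int_ZDu\Bigr|\le\int_{\partial B_{r_0}}\varphi,\qquad
\int_Zx\cdot Du+r_0\int_{\partial B_{r_0}}\varphi=n\int_{B_{r_0}}\varphi\le nh|Z|.
\]
Also $0\le v(Du)\le x\cdot Du$ by \eqref{basic}. In the original coordinates, the probability measure $\pi=(Du)_\#(\chi_Z/|Z|)$ on $\overline Y$ therefore satisfies
\[
\Bigl|\int(y-p)\,d\pi\Bigr|\le\frac{nh}{r_0},\qquad \int\DD(z,y)\,d\pi\le nh.
\]
So every weak limit of these measures has barycentre $p_0$ and is carried by $\{\DD(x_0,\cdot)=0\}=\partial u(x_0)$. As $p_0$ is an extreme point of this set, the limit is the Dirac mass at $p_0$.
\end{proof}

Since $r$ and $r_0$ may be arbitrarily small, we recover a standard fact. Every $p_0\in\ext\partial u(x_0)$ is a limit of gradients $Du(x_k)$, where $x_k\to x_0$ avoid any given null set. In particular,
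\begin{equation}\label{extremes}
\ext\partial u(x)\subset\overline Y\qquad(x\in\Omega).
\end{equation}

\section{Strict convexity}\label{convexity}

In this section we show that a supporting plane with extreme slope touches the graph of $u$ at only one point.

\begin{theorem}\label{strictness}
If $x_0\in\Omega$, $p_0\in\ext\partial u(x_0)$ and $Y$ is polyhedral at $p_0$, then $\partial v(p_0)=\{x_0\}$.
\end{theorem}

\begin{proof}
Suppose that the compact convex set $K=\partial v(p_0)$ is not a point, and choose $x_1\in\Omega$ in its relative interior. Since $u$ is affine on $K$, a plane supporting $u$ at $x_1$ supports it on all of $K$. Thus $p_0\in\partial u(x_1)\subset\partial u(x_0)$, and $p_0$ is also extreme in $\partial u(x_1)$. Normalize at $(x_1,p_0)$. Then $v(y)\ge x\cdot y$ for all $x\in K$, and $-\kappa K\subset K$ for some $\kappa>0$.

\medskip
\noindent\textit{Step 1. A large set in one cone.}
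Fix $B_{2r_0}\subset\Omega$ and let $Z=S_h\cap B_{r_0}$. The sections are convex, uniformly bounded and contain $0$, so $|Z|\ge c|S_h|$. By \eqref{basic}, $v(Du)<h$ on $\frac12Z$. By Lemma~\ref{concentration}, $Du$ sends at least half of $\frac12Z$ into $B_r$ when $h$ is small. Hence $|W\cap\{v<h\}|\ge c|S_h|$. It follows that, for one of the cones $\mathcal C=\mathcal C_j$ and along a sequence $h\to0$,
\[
G=\mathcal C\cap B_r\cap\{v<h\}\qquad\text{satisfies}\qquad|G|\ge c_0|S_h|>0,
\]
with $c_0$ independent of $h$.

\medskip
\noindent\textit{Step 2. Translation.}
Choose $e\ne0$ with $\pm e\in K$, and $\eta\in\mathcal C$ with $|e\cdot\eta|=1$. Let $a\in K$ maximize $x\cdot\eta$ over $K=\partial v(0)$, and put $\hat v(y)=v(y)-a\cdot y$. Then
\[
0\le\hat v\le(1+\kappa^{-1})v,\qquad \hat v(t\eta)=o(t)\quad\text{as }t\to0^+.
\]
Let $\lambda=\frac14(1+\kappa^{-1})^{-1}$, fix an integer $N>1/(c_0\lambda^n)$, and set
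\[
G_k=\lambda(G+2kh\eta),\qquad k=1,\dots,N.
\]
These sets are disjoint, because $|e\cdot y|\le v(y)<h$ on $G$. For small $h$ they lie in $W$, and convexity gives
\[
\hat v(2y)\le2\lambda\sup_G\hat v+2\lambda\hat v(2kh\eta)\le\tfrac12h+o(h)<h\qquad(y\in G_k).
\]
If $y\in G_k$ and $x=Dv(y)$, then
\[
u(x)=x\cdot y-v(y)\le(x-a)\cdot y\le\hat v(2y)<h.
\]
So $Dv$ maps all the $G_k$ into $S_h$. As it preserves measure, $N\lambda^nc_0|S_h|\le|S_h|$, contrary to the choice of $N$.
\end{proof}

\section{A radial growth estimate}\label{radial}

We now make Theorem~\ref{strictness} quantitative. The estimate below always applies to $p=p_0$. If $W$ is convex, it applies to all $p\in W$ near $p_0$.

\begin{theorem}\label{growth}
Let $x_0,p_0$ be as in Theorem~\ref{strictness} and $W$ as in \eqref{cones}. For every $\eps\in(0,1)$ there are $c,C,\sigma>0$ with the following property. If $|p-p_0|\le\sigma$ and $W$ is star-shaped with respect to $p$, then $\partial v(p)$ is a single point $z$, and
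\begin{equation}\label{lower}
\DD(x,p)\ge c|x-z|^{2+\eps}\qquad(x\in\R^n).
\end{equation}
Moreover, for all $y\in\R^n$ and $x\in\partial v(y)$,
\begin{equation}\label{upper}
|x-z|\le C|y-p|^{1-\eps},\qquad \DD(z,y)\le C|y-p|^{2-\eps}.
\end{equation}
\end{theorem}

\subsection{The radial inequality}
Fix $\delta\in(0,1)$, to be chosen in terms of $n$ and $\eps$. By Theorem~\ref{strictness} and lower semicontinuity, $S_h(p)$ shrinks to $x_0$ as $(p,h)\to(p_0,0)$. So Lemma~\ref{concentration} provides $h_0,\sigma>0$ such that, for $|p-p_0|\le\sigma$ and $h\le h_0$,
\begin{equation}\label{leak}
S_h(p)\Subset\Omega,\qquad|\{x\in S_h(p):Du(x)\notin W\}|\le\delta|S_h(p)|.
\end{equation}
Take $p$ as in the theorem and any $z\in\partial v(p)$, and normalize at $(z,p)$. No constant below depends on $(z,p)$.

Put $\Psi(x)=x\cdot Du(x)$ and $\Psi^*(y)=y\cdot Dv(y)$, where the derivatives are taken from the right along rays from the origin. For $0<h\le h_0$ let
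\[
D_h=\{x\in S_{h_0}:\Psi(x)<h\},\qquad M(h)=|D_h|.
\]
By convexity, $u(x)\le\Psi(x)\le u(2x)$, and $\Psi(\lambda x)\le\lambda\Psi(x)$ for $0<\lambda<1$. Hence $D_h$ is star-shaped. Using Lemma~\ref{volume} and the Lipschitz bound for $u$ near $x_0$, we also have
\begin{equation}\label{mass}
\tfrac12S_h\subset D_h\subset S_h,\qquad M(h)\le C_nh^{n/2},\qquad M(h_0)\ge c.
\end{equation}

Let $R(\theta,h)$, $\theta\in\mathbb S^{n-1}$, be the radial function of $D_h$. Then $R$ is nondecreasing in $h$ and $R/h$ is nonincreasing. So $R$ is locally Lipschitz in $h$, and
\[
\alpha=\frac{h\,\partial_hR}{R}\in[0,1].
\]
In the coordinates $x=R(\theta,h)\theta$ we have
\begin{equation}\label{polar}
dx=\alpha R^n\,d\theta\,\frac{dh}h,\qquad nM(h)=\int_{\mathbb S^{n-1}}R^n\,d\theta.
\end{equation}
For fixed $h$, let $\langle\,\cdot\,\rangle$ denote the mean with respect to $R^n\,d\theta$. Let $I(\theta,h)$ be the indicator of the condition $Du(R\theta)\in W$. By \eqref{polar} it is defined almost everywhere on $\{\alpha>0\}$, and its values elsewhere do not matter.

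\begin{proposition}\label{key}
For almost every $h\in(0,h_0)$ we have $\langle\alpha^2I\rangle\le\frac14$.
\end{proposition}

\begin{proof}
\textit{Step 1. A pointwise inequality.}
A convex function of one variable is twice differentiable almost everywhere. So for almost every $x$ with $0<\Psi(x)<h_0$, the point $y=Du(x)$ satisfies $Dv(y)=x$, and the functions $\lambda\mapsto u(\lambda x)$ and $\mu\mapsto v(\mu y)$ have second derivatives $a$ and $b$ at $1$. Let $h=x\cdot y=\Psi(x)=\Psi^*(y)$. The function
\[
\DD(\lambda x,\mu y)=u(\lambda x)+v(\mu y)-\lambda\mu h
\]
has a minimum at $(1,1)$, so $ab\ge h^2$. The radial derivatives of $\Psi$ and $\Psi^*$ are $x\cdot D\Psi=h+a$ and $y\cdot D\Psi^*=h+b$. Since $R(\theta,\cdot)$ inverts $\Psi$ along the ray, $\alpha=h/(h+a)$ at $x$. Now $(h+a)(h+b)\ge4h\sqrt{ab}\ge4h^2$, that is,
\begin{equation}\label{pointwise}
4\alpha\Psi(x)\le y\cdot D\Psi^*(y).
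\end{equation}

\medskip
\noindent\textit{Step 2. Integration along target rays.}
Let $0<h_1<h_2<h_0$. For a unit vector $\omega$, the function $g(s)=\Psi^*(s\omega)$ is nondecreasing. Since $W$ is star-shaped, $\{s>0:s\omega\in W,\ g(s)\le h\}$ is an interval starting at $0$; call its length $R^*(\omega,h)$. Then $s\le R^*(\omega,g(s))$ whenever $s\omega\in W$. The change of variables inequality for monotone functions gives
\[
\int_{\{s\omega\in W,\ h_1\le g<h_2\}}s^ng'(s)\,ds\le\int_{h_1}^{h_2}R^*(\omega,h)^n\,dh.
\]
Integrating in $\omega$, we obtain
\[
\begin{aligned}
\int_{W\cap\{h_1\le\Psi^*<h_2\}}y\cdot D\Psi^*\,dy
&\le n\int_{h_1}^{h_2}|W\cap\{\Psi^*\le h\}|\,dh\\
&\le n\int_{h_1}^{h_2}M(h)\,dh,
\end{aligned}
\]
because $Dv$ preserves measure and $\Psi(Dv)=\Psi^*$ almost everywhere in $W$. Substituting $y=Du(x)$ on the left and using \eqref{pointwise} and \eqref{polar}, we find
\[
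\int_{h_1}^{h_2}\!\!\int_{\mathbb S^{n-1}}4\alpha^2I\,R^n\,d\theta\,dh\le\int_{h_1}^{h_2}\!\!\int_{\mathbb S^{n-1}}R^n\,d\theta\,dh.
\]
As $h_1$ and $h_2$ are arbitrary, the proposition follows.
\end{proof}

\subsection{The mean radius}

\begin{proof}[Proof of Theorem~\ref{growth}]
\textit{Step 1. The variance of $\alpha$.}
By Proposition~\ref{key} and $0\le\alpha\le1$,
\[
\bigl\langle(\alpha-\tfrac12)^2\bigr\rangle\le\tfrac12-\langle\alpha\rangle+\langle\alpha(1-I)\rangle.
\]
Here $n\langle\alpha\rangle=d\log M/d\log h$. For the last term we use \eqref{polar}, \eqref{leak} and $\frac14S_h\subset D_{h/2}$ to get
\[
\int_{h/2}^h\langle\alpha(1-I)\rangle\,\frac{ds}s\le\frac{\delta|S_h|}{nM(h/2)}\le4^n\delta.
\]
Writing $T=\log(h_0/h)$, we conclude from \eqref{mass} that
\begin{equation}\label{variance}
\begin{aligned}
\int_h^{h_0}\bigl\langle(\alpha-\tfrac12)^2\bigr\rangle\,\frac{ds}s
&\le\frac T2+\frac1n\log\frac{M(h)}{M(h_0)}+C_n\delta(1+T)\\
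&\le C+C_n\delta T.
\end{aligned}
\end{equation}

\medskip
\noindent\textit{Step 2. The size of the sections.}
Let $d(h)=\sup_{S_h}|x|$, attained at $x^*\in\overline{S_h}$. On the subset $\frac38x^*+\frac18S_h$ of $\frac12\overline{S_h}$ we have $|x|\ge d(h)/4$. The mean of $|x|$ over $D_h$ equals $\frac n{n+1}\langle R\rangle$, so \eqref{mass} gives
\[
R\le d(h)\le C_n\langle R\rangle.
\]
Differentiating $\langle R\rangle=\int R^{n+1}d\theta\big/\int R^nd\theta$, we therefore obtain
\[
\frac{d\log\langle R\rangle}{d\log h}=(n+1)\frac{\langle\alpha R\rangle}{\langle R\rangle}-n\langle\alpha\rangle
\ge\frac12-C_n\bigl\langle|\alpha-\tfrac12|\bigr\rangle.
\]
Integrate from $h$ to $h_0$ and apply the Cauchy--Schwarz inequality and \eqref{variance}. This gives
\[
d(h)\le C\exp\Bigl(-\frac T2+C\sqrt T+C_n\sqrt\delta\,T\Bigr).
\]
Choose $\delta$ so that $C_n\sqrt\delta<\frac12-\frac1{2+\eps}$. Then $d(h)\le Ch^{1/(2+\eps)}$ for $h\le h_0$, and also for $h>h_0$ since $u$ has bounded domain. This is \eqref{lower}, and it implies $\partial v(p)=\{z\}$.

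For $x\in\partial v(y)$, \eqref{gap} and \eqref{lower} give
\[
c|x-z|^{2+\eps}+\DD(z,y)\le|x-z||y-p|.
\]
Since $|x-z|$ is bounded and $1/(1+\eps)\ge1-\eps$, \eqref{upper} follows.
\end{proof}

When $W$ is convex, the volume bound turns \eqref{upper} into a lower bound.

\begin{corollary}\label{convexcase}
Suppose in addition that $W$ is convex. For every $\eps\in(0,1)$ there are $c>0$ and $\sigma\in(0,r)$ such that Theorem~\ref{growth} applies to every point of $H=W\cap\overline{B_\sigma(p_0)}$, and
\begin{equation}\label{duallower}
\DD(Dv(p),y)\ge c|y-p|^{2+\eps}\qquad(p,y\in H).
\end{equation}
In particular, $Dv$ is injective on $H$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{growth} with an exponent $\eps'\le\eps$. For $p\in H$ and $0<h\le1$, the convex set $G=\{y\in W:\DD(Dv(p),y)\le h\}$ contains $p$. By \eqref{upper} it also contains a ball of radius $s=ch^{1/(2-\eps')}$. Hence $s^{n-1}\diam G\le C_n|G|\le C_nh^{n/2}$ by Lemma~\ref{volume}. If $\eps'$ is small enough, this gives $\diam G\le Ch^{1/(2+\eps)}$, which proves \eqref{duallower}.
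\end{proof}

\section{The singular set}\label{singularities}

We deduce Theorem~\ref{complete} from the growth estimate. The next two lemmas correspond to \cite[Lemmas~5.1 and~5.2]{P}; we include their short proofs. They, and Proposition~\ref{interface}, hold for general $X$ and $Y$.

Let $E_0$ be the set of $x\in\Omega$ such that either $\dim\partial u(x)\ge2$, or $\partial u(x)$ has an extreme point that lies on the skeleton of $\Omega^*$ and at which $Y$ is polyhedral.

\begin{lemma}\label{dimension}
We have $\dim_{\HH}E_0\le n-2$.
\end{lemma}

\begin{proof}
For any convex function, the set where the subdifferential has dimension at least $k$ has Hausdorff dimension at most $n-k$ \cite[Theorem~4.1]{AAC}. This covers the first alternative. Let $P$ be the set of extreme points occurring in the second. By Theorem~\ref{strictness}, the corresponding points $x$ form $Dv(P)$. Fix $\eps\in(0,1)$. By \eqref{upper}, $P$ is the union of the sets
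\[
P_j=\{p\in P:|Dv(q)-Dv(p)|\le j|q-p|^{1-\eps}\text{ for all }q\in P\},\qquad j\ge1.
\]
On each of them $Dv$ is H\"older continuous with exponent $1-\eps$. Hence $\dim_{\HH}Dv(P)\le(n-2)/(1-\eps)$, and we let $\eps\to0$.
\end{proof}

\begin{lemma}\label{middle}
Let $x_0\in\Omega$ and $\partial u(x_0)=[p_1,p_2]$ with $p_1\ne p_2$. If $Y$ is polyhedral at $p_1$, then $Y$ has Lebesgue density zero at each $q\in(p_1,p_2)$.
\end{lemma}

\begin{proof}
Assume $x_0=0$, put $\tau=p_2-p_1$ and fix $\eps<1/n$. The gap $\DD(x,q)$ is a fixed convex combination of $\DD(x,p_1)$ and $\DD(x,p_2)$, whose difference is $x\cdot\tau$. Together with \eqref{lower} at $p_1$, this gives
\[
\DD(x,q)\ge c\bigl(|x|^{2+\eps}+|x\cdot\tau|\bigr).
\]
If $y\in B_t(q)$ and $x\in\partial v(y)$, then $\DD(x,q)\le t|x|$ by \eqref{gap}. Hence $|x|\le Ct^{1-\eps}$ and $|x\cdot\tau|\le Ct^{2-\eps}$ for $t<1$. Since $Dv$ preserves measure, $|Y\cap B_t(q)|\le Ct^{n+1-n\eps}=o(t^n)$.
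\end{proof}

From now on fix $\eps=1/100$. Let $p_i\in\ext\partial u(x_0)$ be flat, and let $H_i$ be the closed half-ball given by Corollary~\ref{convexcase}. The \emph{branch} of $u$ at $p_i$ is
\[
u_i(x)=\max_{y\in H_i}\{x\cdot y-v(y)\}.
\]
We have $u_i\le u$, with equality at $x$ exactly when $\partial u(x)$ meets $H_i$. If $y,y'$ are maximizers for $x,x'$, their first-order conditions and \eqref{duallower} give
\[
(x-x')\cdot(y-y')\ge(Dv(y)-Dv(y'))\cdot(y-y')\ge c|y-y'|^{2+\eps}.
\]
So the maximizer is unique and equals $Du_i(x)$. Moreover $u_i\in C^{1,1-\eps}$ and $Du_i(x_0)=p_i$.

\begin{proposition}\label{interface}
Let $x_0\in\Omega$ and $\partial u(x_0)=[p_1,p_2]$ with $p_1\ne p_2$. Suppose that $u=\max\{u_1,u_2\}$ near $x_0$, where each $u_i$ is either the branch at a flat point $p_i$, or a smooth function with $Du_i(x_0)=p_i$. Then $\Gamma=\{u_1=u_2\}$ is a smooth hypersurface near $x_0$.
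\end{proposition}

\begin{proof}
We work in a small neighbourhood of $x_0$. By the implicit function theorem, $\Gamma$ is a $C^{1,1-\eps}$ hypersurface with normal $Du_1-Du_2$. Suppose that $u_1$ is a branch, and choose coordinates with $p_1=0$ and $H_1\subset\{y_n\ge0\}$. We check the hypotheses of Proposition~\ref{boundary} for $w=u_1$ and $U=\{u_1>u_2\}$.

The function $v$ is affine on $[p_1,p_2]$, so by \eqref{duallower} this segment meets $H_1$ only at $p_1$. Thus $p_2\cdot e_n<0$ and $\partial_n(u_1-u_2)>0$. Hence $U=\{x_n>\rho(x')\}$ with $\rho\in C^{1,1-\eps}$.

Clearly $w_n\ge0$. If $w_n(x)>0$, then the maximizer $Dw(x)$, being close to $p_1$, is interior to $H_1$. By concavity it is a global maximizer, so $w(x)=u(x)$. Therefore $w_n=0$ on $\{u_1<u_2\}$, and by continuity everywhere outside $U$. In particular $\mu_w$ vanishes outside $U$. In $U$, the map $Dw=Du$ takes values in $H_1$, where $v$ is differentiable at every point. So $(Du)^{-1}(Du(F))=F$ for $F\subset U$, and measure preservation gives $\mu_w=dx$ in $U$. Finally $w=u$ on $\overline U$, so \eqref{lower} gives hypothesis (c).

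Proposition~\ref{boundary} now applies at every point of $\Gamma$, and likewise to $u_2$ if it is a branch. By part~(i), each $u_i$ is $C^{2,\beta}$ up to $\Gamma$ from its own side. The formula for the normal then shows that $\Gamma\in C^{2,\beta}$. If $\Gamma\in C^{k,\beta}$ with $k\ge2$, part~(ii) and the same formula give $\Gamma\in C^{k+1,\beta}$. Hence $\Gamma$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
Let $E$ be the set of points of $\Sigma$ near which $\Sigma$ is not a smooth hypersurface. It is relatively closed, so by Lemma~\ref{dimension} it suffices to prove $E\subset E_0$. Let $x_0\in\Omega\setminus E_0$. Then $\partial u(x_0)$ is a point or a segment, and by \eqref{extremes} its extreme points lie in $\Omega^*$ or on facets.

Suppose $\partial u(x_0)=\{p_0\}$. Then we may take $W$ to be a ball or a half-ball; let $H$ be given by Corollary~\ref{convexcase}. For $x$ near $x_0$, all extreme points of $\partial u(x)$ lie in $H$, by \eqref{extremes} and upper semicontinuity. Since $Dv$ is injective on $H$, they coincide. Thus $x_0\notin\Sigma$.

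Suppose $\partial u(x_0)=[p_1,p_2]$ with $p_1\ne p_2$. As $\Omega^*$ has positive density at every point of its closure, Lemma~\ref{middle} gives $[p_1,p_2]\cap\overline{\Omega^*}=\{p_1,p_2\}$. In particular both endpoints lie on facets. For $x$ near $x_0$, the extreme points of $\partial u(x)$ lie in $\overline{\Omega^*}$ and close to $[p_1,p_2]$, hence in $H_1\cup H_2$. So $u=\max\{u_1,u_2\}$ near $x_0$. Since $Du_1\ne Du_2$ there, both $A$ and $\Sigma$ coincide locally with $\{u_1=u_2\}$. By Proposition~\ref{interface}, $x_0\notin E$.
\end{proof}

\section{The free boundary in partial transport}\label{freeboundaries}

We use the following description from \cite[Theorem~4.3 and Corollary~4.5]{CM}. Under the hypotheses of Theorem~\ref{partial}, the optimal plan is unique and has the form $\gamma=(\mathrm{id},D\psi)_\#\chi_U$, where $\psi$ is convex and
\begin{equation}\label{obstacle}
\psi\ge\tfrac12|x|^2\ \text{ in }\Omega,\qquad U=\{x\in\Omega:\psi(x)>\tfrac12|x|^2\}.
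\end{equation}
Its second marginal is $\chi_V$ for a set $V\subset\Omega^*$.

As in Figalli~\cite{Fi}, we add all the inactive mass to both sides. Put
\[
X=\Omega\cup(\Omega^*\setminus V),\qquad Y=\Omega^*\cup(\Omega\setminus U),
\]
and extend $\gamma$ by the identity on $(\Omega\setminus U)\cup(\Omega^*\setminus V)$. This couples $\chi_X$ to $\chi_Y$ at no extra cost. Any such coupling moves mass at least $|\Omega|-|\Omega\setminus U|=m$ from $\Omega$ to $\Omega^*$, so it costs at least as much as $\gamma$. The extended plan is therefore optimal, and it is induced by $Du$ for a convex function $u$. Since $Du=D\psi$ almost everywhere in $\Omega$, the difference $u-\psi$ is locally constant there.

\begin{proof}[Proof of Theorem~\ref{partial}]
Let $E_{\mathcal F}$ be the relatively closed set of points of $\mathcal F$ near which $\mathcal F$ is not a smooth hypersurface. Again it suffices to prove $E_{\mathcal F}\subset E_0$. Let $x_0\in\mathcal F\setminus E_0$, and add a constant to $u$ so that $u=\psi$ near $x_0$.

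By \eqref{obstacle}, $x_0\in\partial u(x_0)$. Since $Du\in\Omega^*$ almost everywhere in the open set $U$, the set $\partial u(x)$ meets $\overline{\Omega^*}$ for every $x\in\overline U\cap\Omega$. The extreme points of $\partial u(x_0)$ are limits of gradients, so they lie in $\{x_0\}\cup\overline{\Omega^*}$. As $\dim\partial u(x_0)\le1$ and $x_0$ is not in the convex hull of $\overline{\Omega^*}$, we get
\[
\partial u(x_0)=[x_0,p_1],\qquad p_1\in\overline{\Omega^*}.
\]
For $\xi\in\Omega\setminus U$, the inequality $\psi(\xi)\ge\psi(x_0)+p_1\cdot(\xi-x_0)$ reads $|\xi-p_1|\ge|x_0-p_1|$. Hence $Y=\Omega^*$ near $p_1$, and $Y$ is polyhedral at $p_1$. Since $x_0\notin E_0$, the point $p_1$ is not on the skeleton. By Lemma~\ref{middle}, $[x_0,p_1]\cap\overline{\Omega^*}=\{p_1\}$, so $p_1$ lies on a facet. Let $u_1$ be the branch at $p_1$.

For $x\in U$ near $x_0$, the set $\partial u(x)$ meets $\overline{\Omega^*}$ close to $[x_0,p_1]$, hence in $H_1$. So $u(x)=u_1(x)$. Together with $u_1\le u$ and \eqref{obstacle}, this shows that near $x_0$
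\[
u=\max\{u_1,\tfrac12|x|^2\},\qquad U=\{u_1>\tfrac12|x|^2\}.
\]
Since $Du_1(x_0)\ne x_0$, the free boundary is locally $\{u_1=\frac12|x|^2\}$. It is smooth by Proposition~\ref{interface}.
\end{proof}

\appendix
\section{Regularity at a facet}\label{flat}

Let $\eps=1/100$ and $\beta=2/65$. Let $w$ be convex and $U=\{x_n>\rho(x')\}$, with $\rho(0)=0$. Assume that, near the origin,
\begin{enumerate}
\item[(a)] $w$ and $\rho$ are of class $C^{1,1-\eps}$;
\item[(b)] $\mu_w=\chi_U\,dx$, $w_n\ge0$, and $w_n=0$ outside $U$;
\item[(c)] $w(x)-w(z)-Dw(z)\cdot(x-z)\ge c|x-z|^{2+\eps}$ for $x,z\in\overline U$.
\end{enumerate}

\begin{proposition}\label{boundary}
Under these assumptions, the following hold near the origin.
\begin{enumerate}
\item[(i)] $w\in C^{2,\beta}(\overline U)$.
\item[(ii)] If $\rho\in C^{k,\beta}$ for some $k\ge2$, then $w\in C^{k+1,\beta}(\overline U)$.
\end{enumerate}
\end{proposition}

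We use the comparison principle and the following classical facts \cite{FiBook}. In a bounded convex open set $G$, the equation $\mu_\phi=dx$ has a unique convex solution with a given constant boundary value, and it is smooth in $G$. If $B_1\subset G\subset B_n$ and the boundary value is zero, then $|\min\phi|$ lies between two positive dimensional constants, and $|D^3\phi|\le C(n,\kappa)$ on $\{\phi\le-\kappa\}$. For general $G$ and boundary value $h$, this implies
\begin{equation}\label{pogorelov}
\phi\ge0\text{ in }G,\quad \phi\le\tfrac h2\text{ in }B_s\subset G
\quad\Longrightarrow\quad|D^3\phi|\le\frac{C_nh}{s^3}\text{ in }B_s.
\end{equation}
Indeed, the linear part $L$ of the map normalizing $G$ satisfies $\|L\|\le n/s$, and $|\det L|^{2/n}$ is comparable to $1/h$.

\begin{proof}
Let
\[
\omega(z,s)=\inf_Q\sup_{U\cap B_s(z)}|w-Q|,
\]
where $Q$ ranges over polynomials of degree at most two. By Campanato's characterization of H\"older spaces in Lipschitz domains \cite{Ca}, part~(i) follows if $\omega(z,s)\le Cs^{2+\beta}$ for all small $s$ and all $z\in\overline U$ near the origin.

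\medskip
\noindent\textit{Step 1. Boundary points.}
Let $z\in\partial U$. Translate $z$ to the origin, subtract the tangent plane of $w$, and apply a shear in the $x_n$-direction to make $D\rho(0)=0$. This preserves (a)--(c) with uniform constants. For small $t$ put $B=B_{t^{1-\eps}}$ and $\delta=t^{2-3\eps}$. By (a), $|\rho|\le\delta$ on $B$ and $|Dw|\le t^{1-2\eps}$ on $2B$. Define
\[
w^\pm(x)=w(x',|x_n|\pm2\delta)\qquad(x\in\overline B).
\]
These functions are convex because $w_n\ge0$, and
\[
w^-\le w\le w^+\ \text{ in }U\cap B,\qquad0\le w^+-w^-\le4t^{3-5\eps}\ \text{ in }B.
\]
Off the plane $\{x_n=0\}$, (b) gives $\mu_{w^+}=dx$ and $\mu_{w^-}\le dx$. Near this plane $w^-$ does not depend on $x_n$. Hence $\mu_{w^-}\le dx\le\mu_{w^+}$ in all of $B$.

By (c), $w^+>t^2$ on $\partial B$. By (a), $w^+\le t^2/4$ on $B_{t^{1+\eps}}$. Solve $\mu_\phi=dx$ in $G=B\cap\{w^+<t^2\}$ with boundary value $t^2$. The comparison principle gives
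\[
0\le w^+\le\phi\le w^-+4t^{3-5\eps}\qquad\text{in }G.
\]
So $|w-\phi|\le4t^{3-5\eps}$ in $U\cap G$, and $|D^3\phi|\le Ct^{-1-3\eps}$ in $B_{t^{1+\eps}}$ by \eqref{pogorelov}. Taking $t=s^{3/4}$ and using the quadratic Taylor polynomial of $\phi$, we obtain
\begin{equation}\label{campanato}
\omega(z,s)\le C\bigl(t^{3-5\eps}+s^3t^{-1-3\eps}\bigr)\le Cs^{11/5}\qquad(z\in\partial U).
\end{equation}

\medskip
\noindent\textit{Step 2. Interior points.}
Let $z\in U$ have distance $d$ from $\partial U$, and put $s'=s^{12/13}$. If $d\le s'$, apply \eqref{campanato} at a nearest boundary point with radius $2s'$. This gives $\omega(z,s)\le Cs^{132/65}=Cs^{2+\beta}$.

If $d>s'$, define $t$ by $t^{1-\eps}=s'$ and subtract the tangent plane at $z$. As in Step~1, the section $\{w<t^2\}$ is compactly contained in $B_{s'}(z)\subset U$, and $w\le t^2/4$ on $B_{t^{1+\eps}}(z)\supset B_s(z)$. So \eqref{pogorelov} applies to $w$ itself. Since $(1+3\eps)/(1-\eps)\le21/20$, we get
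\[
\omega(z,s)\le Cs^3t^{-1-3\eps}\le Cs^{3-\frac{12}{13}\cdot\frac{21}{20}}=Cs^{2+\beta}.
\]
This proves (i).

\medskip
\noindent\textit{Step 3. Higher regularity.}
By (i) and (b), $D^2w$ is uniformly positive, and $Dw$ is a local $C^{1,\beta}$ diffeomorphism from $\overline U$ to $\{y_n\ge0\}$. The Legendre transform $v$ of $w$ is thus $C^{2,\beta}$ on a closed half-ball, and
\[
\det D^2v=1,\qquad v_n=\rho(D'v)\ \text{ on }\{y_n=0\},
\]
where $D'$ is the tangential gradient. Suppose $v\in C^{j,\beta}$ with $2\le j\le k$. A tangential difference quotient $\xi$ of $v$ satisfies
\[
a^{il}\xi_{il}=0,\qquad \xi_n=b\cdot D'\xi\ \text{ on }\{y_n=0\},
\]
with $(a^{il})$ uniformly elliptic and bounded in $C^{j-2,\beta}$, and $b$ bounded in $C^{j-1,\beta}$. The Schauder estimate for oblique problems \cite[Section~6.7]{GT} bounds the $C^{j,\beta}$ norm of $\xi$ on a smaller half-ball by $C\sup|\xi|$. Hence $D'v\in C^{j,\beta}$, and solving the equation for $v_{nn}$ gives $v\in C^{j+1,\beta}$. By induction $v\in C^{k+1,\beta}$, which proves (ii).
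\end{proof}

\begin{remark}\label{densities}
We list the changes needed for densities $f$ and $g$ bounded between positive constants, with $f\in C^\infty(\Omega)$ and $g$ smooth near $\overline{\Omega^*}$.

First, $Du$ now distorts Lebesgue measure by a bounded factor. This is enough everywhere except in Propositions~\ref{key}, \ref{interface} and~\ref{boundary}.

Second, the constant $1/4$ in Proposition~\ref{key} is multiplied by the ratios $\sup f/\inf f$ over $S_{h_0}$ and $\sup g/\inf g$ over $W$. For small $r$, $h_0$ and $\sigma$ it is at most $1/4+\delta$, so \eqref{variance} is unchanged.

Third, the branch satisfies $\mu_w=F\chi_U\,dx$ with $F=f/g(Dw)$, and $F=F(z)+O(t^{1-2\eps})$ on $2B$. In Step~1 one solves $\mu_\phi=F(z)\,dx$ and compares with $t^2+(1\pm Ct^{1-2\eps})(\phi-t^2)$, at the cost of a smaller error $O(t^{3-2\eps})$. In Step~2 one makes the same comparison with $w^\pm=w$. In Step~3 the right-hand side becomes a smooth function of $(y,Dv)$.
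\end{remark}

\begin{thebibliography}{99}

\bibitem{AAC} G. Alberti, L. Ambrosio and P. Cannarsa, \emph{On the singularities of convex functions}, Manuscripta Math. 76 (1992), 421--435.

\bibitem{Br} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.

\bibitem{C92} L. A. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. 5 (1992), 99--104.

\bibitem{C96} L. A. Caffarelli, \emph{Boundary regularity of maps with convex potentials II}, Ann. of Math. 144 (1996), 453--496.

\bibitem{CM} L. A. Caffarelli and R. J. McCann, \emph{Free boundaries in optimal transport and Monge--Amp\`ere obstacle problems}, Ann. of Math. 171 (2010), 673--730.

\bibitem{Ca} S. Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa (3) 18 (1964), 137--160.

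\bibitem{P} S. Chen, Q.-R. Li, Y. Li, J. Liu and X. Wu, \emph{Optimal transport to non-convex polyhedral domains}, arXiv:2610.18756.

\bibitem{P2} S. Chen, Q.-R. Li, Y. Li, J. Liu and X. Wu, \emph{Hausdorff dimension of the singular set in optimal transport}, arXiv:2610.28228.

\bibitem{CLL} S. Chen, Y. Li and J. Liu, \emph{Optimal (partial) transport to non-convex polygonal domains}, arXiv:2311.15655.

\bibitem{CLiW} S. Chen, Y. Li and X. Wang, \emph{Global $W^{2,p}$ regularity in optimal transport}, arXiv:2607.24666.

\bibitem{CL} S. Chen and J. Liu, \emph{Regularity of singular set in optimal transportation}, arXiv:2210.13841.

\bibitem{CLW1} S. Chen, J. Liu and X.-J. Wang, \emph{Global regularity for the Monge--Amp\`ere equation with natural boundary condition}, Ann. of Math. 194 (2021), 745--793.

\bibitem{CLW3} S. Chen, J. Liu and X.-J. Wang, \emph{$C^{2,\alpha}$ regularity of free boundaries in optimal transportation}, arXiv:1911.10503.

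\bibitem{CT} T. C. Collins and F. Tong, \emph{Boundary regularity of optimal transport maps on convex domains}, arXiv:2507.05395.

\bibitem{Fi} A. Figalli, \emph{The optimal partial transport problem}, Arch. Ration. Mech. Anal. 195 (2010), 533--560.

\bibitem{FiBook} A. Figalli, \emph{The Monge--Amp\`ere Equation and Its Applications}, European Mathematical Society, Z\"urich, 2017.

\bibitem{FK} A. Figalli and Y.-H. Kim, \emph{Partial regularity of Brenier solutions of the Monge--Amp\`ere equation}, Discrete Contin. Dyn. Syst. 28 (2010), 559--565.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{KM} J. Kitagawa and R. J. McCann, \emph{Free discontinuities in optimal transport}, Arch. Ration. Mech. Anal. 232 (2019), 1505--1541.

\bibitem{MR} R. J. McCann and A. Rakshit, \emph{Discontinuities in optimal transport between nonconvex domains}, arXiv:2611.03950.

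\bibitem{SY} O. Savin and H. Yu, \emph{Regularity of optimal transport between planar convex domains}, Duke Math. J. 169 (2020), 1305--1327.

\end{thebibliography}
\end{document}
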